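\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{q}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\UU}{\operatorname{U}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\eps}{\varepsilon}
\newcommand{\omst}{\omega^{\operatorname{st}}}

\begin{document}

\title[Squeezing negligible sets by wrapping]{Symplectic squeezing of critically negligible sets by wrapping along a generic lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\setcounter{tocdepth}{1}

\begin{abstract}
Y.~Guggisberg and F.~Ziltener proved by iterated folding that a bounded, countably $n$-rectifiable subset $A$ of $\R^{2n}$ with zero $n$-dimensional Hausdorff measure is arbitrarily symplectically squeezable. We give a short proof, in which the squeezing map is a unitary map followed by one explicit wrapping map. Besides boundedness, it uses only that $A-A$ has Lebesgue measure zero. We include a self-contained proof of their displacement theorem. In an appendix we remove the boundedness hypothesis from their squeezing theorem.
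\end{abstract}

\maketitle
\tableofcontents

\section{Main results}\label{sec:main}

We revisit the following question, which was studied by Y.~Guggisberg and F.~Ziltener in \cite{GZ}. Let $n\geq1$.\footnote{For $n=0$ the two theorems below are trivial, because a $0$-negligible set is empty.} We identify $\R^{2n}$ with $\C^n$ by writing $z_j=q_j+ip_j$, and use the symplectic form $\omst:=\sum_jdq_j\wedge dp_j$.

\begin{q}\label{q:small}
Which smallness conditions on a subset of $\R^{2n}$ guarantee that it can be displaced instantaneously, and that it can be squeezed into any given ball?
\end{q}

The answer in \cite{GZ} involves two notions from geometric measure theory.

\begin{defi}[negligibility, countable rectifiability]
Let $A$ be a subset of a Euclidean space, and $s,m\geq0$ be integers.
\begin{enumerate}[(i)]
\item $A$ is \emph{$s$-negligible} iff its $s$-dimensional Hausdorff measure is zero, i.e., iff $A$ has countable covers $(A_i)$ with $\sum_i(\diam A_i)^s$ arbitrarily small. (Here $0^0:=1$.)
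\item $A$ is \emph{countably $m$-rectifiable} iff it is a countable union of Lipschitz images of subsets of $\R^m$.
\end{enumerate}
\end{defi}

By a \emph{null set} we mean a subset of a Borel set of Lebesgue measure zero. We write $B-A:=\{b-a\mid a\in A,\ b\in B\}$, and $B_r$ for the open ball of radius $r$ around $0\in\R^{2n}$.

\subsection*{Instantaneous displacement}
The first result is \cite[Theorem 6]{GZ}. We write $\varphi_H^t$ for the flow of the vector field $X_H$ determined by $\omst(X_H,\cdot)=dH$.

\begin{thm}[displacement; Guggisberg, Ziltener]\label{thm:displ}
Let $0\leq m\leq2n$ and $A,B\subseteq\R^{2n}$. If $A$ is countably $m$-rectifiable and $B$ is $(2n-m)$-negligible, then some linear function $H:\R^{2n}\to\R$ satisfies $\varphi_H^t(A)\cap B=\emptyset$ for almost every $t\in\R$.
\end{thm}

We prove this by the idea of \cite{GZ}, which is to show that $B-A$ is a null set, and only shorten the details.

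\subsection*{Arbitrary squeezing}
Our main concern is the second result, \cite[Theorem 14]{GZ}.

\begin{defi}[arbitrary squeezability]
A set $A\subseteq\R^{2n}$ is \emph{arbitrarily (symplectically) squeezable} iff for every nonempty symplectic manifold $(M,\omega)$ of dimension $2n$ there are an open set $V\supseteq A$ and a smooth map $\Phi:V\to M$, such that $\Phi^*\omega=\omst$ and $\Phi|_A$ is injective.
\end{defi}

By Darboux's theorem every such $M$ contains a symplectically embedded ball. So it is enough to consider the targets $M=B_r$, $r>0$.

\begin{thm}[squeezing; Guggisberg, Ziltener]\label{thm:squeeze}
If $A\subseteq\R^{2n}$ is bounded, countably $n$-rectifiable, and $n$-negligible, then it is arbitrarily squeezable.
\end{thm}

We will deduce this from the following more general statement.

\begin{prop}[squeezing a set with null difference set]\label{prop:diff}
If $A\subseteq\R^{2n}$ is bounded and $A-A$ is a null set, then $A$ is arbitrarily squeezable.
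\end{prop}

The idea of proof is to wrap each $q_j$-axis around a circle of small length $c$. This maps a large ball symplectically into a small one, and it identifies two points only if their difference lies in the lattice $c\Z^n\subseteq\R^n\subseteq\C^n$. After a generic choice of $c$ and a generic unitary rotation, none of the countably many nonzero lattice vectors lies in the null set $A-A$. Then no two points of $A$ are identified.

\begin{rmk}[sets that need not be rectifiable]\label{rmk:box}
Let $A$ be bounded and of lower box dimension less than $n$. This means that for some $s<n$ and for arbitrarily small $\delta>0$, we can cover $A$ by at most $\delta^{-s}$ sets of diameter at most $\delta$. Then $A-A$ has outer measure at most $\delta^{-2s}(4\delta)^{2n}$ for these $\delta$, so it is a null set. Hence Proposition \ref{prop:diff} applies to $A$.
\end{rmk}

\subsection*{Organization of this article}
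Section \ref{sec:rel} compares our argument with earlier work. Section \ref{sec:proof} contains complete proofs of Theorems \ref{thm:displ} and \ref{thm:squeeze} and of Proposition \ref{prop:diff}. Appendix \ref{sec:unbdd}, which is not needed for these proofs, treats unbounded sets.

\section{Related results}\label{sec:rel}

\subsection*{Results related to Theorem \ref{thm:squeeze}}
The only earlier proof of this theorem that we know of is the one in \cite{GZ}. There the set is placed in a slit rectangle times a compact set, and one part of it is folded onto the other. The resulting intersections are removed by cutting off a Hamiltonian supplied by Theorem \ref{thm:displ}. This almost halves the area of one factor, and the procedure is repeated many times in each of the $n$ factors. The proof below needs no folding, no cutoff, and no induction.

J.~Swoboda and F.~Ziltener showed that for $n\geq2$ some compact subset of $\R^{2n}$ of Hausdorff dimension $n$ is not arbitrarily squeezable \cite[Theorem 1]{SZ}. They asked whether compact sets of Hausdorff dimension less than $n$ embed into arbitrarily small balls \cite[Question (B)]{SZ}. Remarks \ref{rmk:box} and \ref{rmk:emb} give a positive answer with lower box dimension in place of Hausdorff dimension. We do not settle the original question.

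\subsection*{Results related to the method}
Wrapping goes back to L.~Traynor \cite{Tra}, see also F.~Schlenk's book \cite[Chapter 7]{Schl}. The closest constructions to ours compose a specially chosen linear symplectic map with the quotient by a lattice. One is due to L.~Polterovich and is presented by L.~Guth in \cite[Section 2]{Gu}, where injectivity of the quotient map is also expressed through differences of points. Another is due to F.~Ziltener \cite{Zi}. Finding a lattice that avoids a set of small volume by averaging is the idea behind the Minkowski--Hlawka theorem, see C.~L.~Siegel \cite{Sie}. What we add is the observation that such an average, taken over rotated and rescaled copies of one Lagrangian lattice, makes wrapping injective on the sets of Theorem \ref{thm:squeeze}. No result quoted in this section is used in the proofs.

\section{Proofs of the main results}\label{sec:proof}

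\subsection*{Proof of Theorem \ref{thm:displ}}
Both theorems rely on the following lemma. Its first part is classical (compare \cite[2.10.45]{Fed}), and its second part is the measure theoretic step of \cite{GZ}. We give a direct proof.

\begin{lemma}[products and differences]\label{le:prod}
Let $A$ and $B$ be subsets of Euclidean spaces, with $A$ countably $m$-rectifiable and $B$ $s$-negligible.
\begin{enumerate}[(i)]
\item $A\times B$ is $(m+s)$-negligible.
\item If $A,B\subseteq\R^{2n}$ and $m+s=2n$, then $B-A$ is a null set.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:displ}]
By Lemma \ref{le:prod}(ii), $B-A$ lies in a Borel null set $N$. For each $t\neq0$ the set $\{v\in\R^{2n}\mid tv\in N\}=t^{-1}N$ is null. By Fubini's theorem there is therefore a vector $v$, such that $tv\notin N$ for almost every $t$. For $H:=\omst(v,\cdot)$ we have $\varphi_H^t(A)=A+tv$, and this set meets $B$ only if $tv\in B-A$.
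\end{proof}

\begin{proof}[Proof of Lemma \ref{le:prod}]
(i) If $s=0$ then $B$ is empty, so let $s>0$. Countable unions preserve negligibility. We may thus assume that $A=f(S)$, where $S$ lies in a unit cube in $\R^m$ and $f$ is $L$-Lipschitz. Given $\eps\in(0,1)$, we choose a countable cover $(E_i)$ of $B$ and numbers $d_i\in(0,1)$ with $\diam E_i\leq d_i$ and $\sum_id_i^s<\eps$. For each $i$ we divide the unit cube into $\lceil1/d_i\rceil^m\leq(2/d_i)^m$ cubes $Q$ of side at most $d_i$. The sets $f(S\cap Q)\times E_i$ cover $A\times B$ and have diameter at most $Cd_i$, where $C:=L\sqrt m+1$. The sum of the $(m+s)$-th powers of their diameters is at most
\[\sum_i(2/d_i)^m(Cd_i)^{m+s}<2^mC^{m+s}\eps.\]

(ii) The set $B-A$ is a Lipschitz image of $A\times B$, so it is $2n$-negligible by (i). A subset of $\R^{2n}$ of diameter $d$ has outer measure at most $(2d)^{2n}$. Hence $B-A$ is a null set.
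\end{proof}

\subsection*{Proof of Theorem \ref{thm:squeeze} and Proposition \ref{prop:diff}}
We equip the unitary group $\UU(n)$ with its Haar probability measure, and regard $\Z^n$ as a subset of $\R^n\subseteq\C^n$.

\begin{lemma}[a generic lattice avoids a null set]\label{le:lattice}
Let $N\subseteq\C^n$ be a null set. For almost every $(c,u)\in(0,\infty)\times\UU(n)$ we have
\[c\,uk\notin N,\qquad\forall k\in\Z^n\setminus\{0\}.\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:diff}]
Let $r>0$, and choose $R>0$ with $A\subseteq B_R$. By Lemma \ref{le:lattice} there are $c\in\big(0,\frac{\pi r^2}{2nR}\big)$ and $u\in\UU(n)$, such that
\begin{equation}\label{eq:avoid}
c\,uk\notin A-A,\qquad\forall k\in\Z^n\setminus\{0\}.
\end{equation}
We define the \emph{wrapping map} $W:B_R\to\C^n$ by
\[W(z)_j:=\sqrt{\frac{c\,(R+p_j)}{\pi}}\;e^{-2\pi iq_j/c},\qquad j=1,\ldots,n.\]
Since $0<R+p_j<2R$, this map is smooth and $|W(z)|^2<2nRc/\pi<r^2$. In polar coordinates $\rho e^{i\theta}$ the area form of $\C$ is $d(\rho^2/2)\wedge d\theta$. Its pullback under the $j$-th component of $W$ is
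\[\frac{c}{2\pi}\,dp_j\wedge\Big(-\frac{2\pi}{c}\,dq_j\Big)=dq_j\wedge dp_j.\]
So $W$ is symplectic. Comparing moduli and arguments, we see that $W(z)=W(z')$ iff $z-z'\in c\Z^n$.

Unitary maps preserve $B_R$ and $\omst$. Hence
\[\Phi:=W\circ u^{-1}:B_R\to B_r\]
is symplectic. If $a,a'\in A$ and $\Phi(a)=\Phi(a')$, then $a-a'=c\,uk$ for some $k\in\Z^n$. By \eqref{eq:avoid} we have $k=0$, that is, $a=a'$. Thus $\Phi|_A$ is injective.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:lattice}]
We may assume that $N$ is a Borel set. Since $\Z^n$ is countable, it suffices to treat one vector $k\neq0$. The group $\UU(n)$ acts transitively by isometries on the unit sphere $S^{2n-1}$. Therefore $u\mapsto uk/|k|$ pushes the Haar measure forward to the normalized surface measure. Integration of the indicator function $\chi_N$ in polar coordinates now gives
\[\int_{\UU(n)}\int_0^\infty\chi_N(c\,uk)\,c^{2n-1}\,dc\,du=\frac{\vol_{2n}(N)}{|k|^{2n}\vol_{2n-1}(S^{2n-1})}=0.\]
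Hence $c\,uk\notin N$ for almost every $(c,u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:squeeze}]
By Lemma \ref{le:prod}(ii) with $B=A$ and $m=s=n$, the set $A-A$ is null. Hence Proposition \ref{prop:diff} applies.
\end{proof}

\begin{rmk}[compact sets]\label{rmk:emb}
If $A$ is compact, then by \eqref{eq:avoid} the compact set $A-A$ has positive distance from the closed set $c\,u(\Z^n\setminus\{0\})$. So \eqref{eq:avoid} also holds for some open neighbourhood of $A$ in $B_R$, and $\Phi$ is a symplectic embedding of this neighbourhood into $B_r$.
\end{rmk}

\appendix
\section{Squeezing unbounded sets}\label{sec:unbdd}

A variant of the wrapping map is defined on all of $\R^{2n}$. Its double points no longer come from a lattice, so we replace Lemma \ref{le:lattice} by the usual argument for general position under a transitive group action (compare S.~Kleiman \cite{Kl}).

\begin{prop}[squeezing without boundedness]
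Theorem \ref{thm:squeeze} remains true if $A$ is unbounded.
\end{prop}

\begin{proof}
Let $r>0$. We choose a smooth function $h:\R\to\big(0,\frac{r^2}{2n}\big)$ with $h'>0$, and define
\[F:\C^n\to B_r,\qquad F(z)_j:=\sqrt{2h(p_j)}\;e^{-iq_j/h'(p_j)}.\]
This map is symplectic, because $d(h(p))\wedge d\big(-q/h'(p)\big)=dq\wedge dp$. In particular it is a local diffeomorphism. Hence
\[D:=\{(x,y)\in X\mid F(x)=F(y)\}\]
is a $2n$-dimensional submanifold of $X:=\{(x,y)\in\C^n\times\C^n\mid x\neq y\}$.

Let $G$ be the group of affine symplectomorphisms of $\R^{2n}$, and $d:=\dim G$. The linear symplectic group is transitive on nonzero vectors, so $G$ acts transitively on $X$. It follows that
\[\mu:G\times D\to X,\qquad\mu(g,x,y):=(g^{-1}x,g^{-1}y),\]
is a submersion. Its fibres have dimension $d+2n-4n=d-2n$. We cover $G\times D$ by countably many charts, each of which identifies $\mu$ with the first projection on an open subset of $X\times\R^{d-2n}$.

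The set $Z:=(A\times A)\cap X$ is $2n$-negligible by Lemma \ref{le:prod}(i). In each of our charts, $\mu^{-1}(Z)$ is a subset of $Z\times\R^{d-2n}$, which is $d$-negligible by the same lemma. Since smooth maps are locally Lipschitz, the projection of $\mu^{-1}(Z)$ to the $d$-dimensional manifold $G$ has measure zero. We choose $g\in G$ outside this projection. If $a\neq a'$ were points of $A$ with $F(ga)=F(ga')$, then $(g,ga,ga')$ would lie in $\mu^{-1}(Z)$, contrary to the choice of $g$. So the symplectic map $F\circ g:\R^{2n}\to B_r$ is injective on $A$.
\end{proof}

\end{document}
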